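# The scalar field on the non-commutative four-torus: a Diophantine obstruction and its cure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gayral, Iochum and Vassilevich conjectured that the $\phi^4$ model on a Diophantine non-commutative four-torus is renormalisable to all orders once products of traces are added to its action. We disprove this conjecture and find the exact threshold: the model is renormalisable if and only if the Diophantine exponent of the deformation matrix is at most one. We then supply the missing term. With it, the model is renormalisable to all orders for every Diophantine matrix, degenerate or not.

## 1 Motivations

Two cures for the uv/ir mixing [1] of scalar fields on Moyal space are now classical: the harmonic potential [2] and the $1/p^2$ term [3]. On a degenerate Moyal space, Grosse and Vignes-Tourneret [4] found that the harmonic potential must be completed by a product of traces, and proved renormalisability with this addition. For the basic compact example, the non-commutative torus, the corresponding question was raised in 2006.

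Let us state it precisely. Given a real skew-symmetric $4\times4$ matrix $\theta$, the algebra of the torus is spanned by unitaries $U_p$, $p\in\mathbb Z^4$, with
$$U_pU_q=e^{i\pi p\cdot\theta q}U_{p+q},\qquad \tau(U_p)=\delta_{p,0},\qquad \partial_\mu U_p=ip_\mu U_p .$$
We write
$$\omega(p,q)=e^{2\pi i p\cdot\theta q},\qquad \|p\|=\operatorname{dist}(\theta p,\mathbb Z^4),\qquad \mathcal Z=\{p:\|p\|=0\}.$$
Momenta in $\mathcal Z$ are called *central*. The centre-valued trace $\mathbb E$ fixes $U_p$ for $p\in\mathcal Z$ and annihilates the other $U_p$. If $\mathcal Z=\{0\}$, then $\mathbb E=\tau$. The *exponent* of $\theta$ is
$$w=\inf\{u\ge0:\ \exists c>0,\ \|p\|\ge c|p|^{-u}\text{ for all }p\notin\mathcal Z\}\in[0,\infty],$$
and $\theta$ is *Diophantine* if $w<\infty$.

The non-planar tadpole diverges at central momenta. Following [6], Gayral, Iochum and Vassilevich [5] showed that for Diophantine $\theta$ the one-loop divergences are absorbed by products of traces. They conjectured that the model so completed is renormalisable to all orders. Its action, for a self-adjoint field $\phi=\sum\phi_pU_p$, is [7]
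$$S=\frac12\sum_p(p^2+m^2)|\phi_p|^2+\frac{M^2}2\tau\big((\mathbb E\phi)^2\big)+I,$$
$$I=\lambda\,\tau(\phi^4)+\lambda_1\,\tau(\phi^3\,\mathbb E\phi)+\lambda_2\,\tau\big((\mathbb E(\phi^2))^2\big).\tag{1.1}$$
D'Ascanio, Pisani and Vassilevich [7] studied the two-loop self-energy and found support for the conjecture. We know of no result on this model beyond two loops.

At a non-central momentum the tadpole is finite, of order $\|p\|^{-2}$, but it may be much larger than $p^2$. In gauge theories this competition is known to produce one-loop instabilities [8, 9]. We show that it decides renormalisability. One can guess that a loop carrying many tadpoles diverges. The difficulty is to prove that no other graph and no counterterm cancels it.

Our main tool comes from [4]. Two-point subgraphs with two broken faces are treated as insertions of product-of-traces type, and strings of propagators and insertions as single *generalised lines*. We implement this in the flow equations [10, 11], keeping track of broken faces as in [2]. The idea of damping the propagator where the tadpole is large is that of [3].

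Section 2 contains the main result and the basic estimates. In section 3 we establish the power counting and the obstruction. Section 4 proves renormalisability, and section 5 concludes.

## 2 Definition of the model

### 2.1 Main result

Fix $m,\lambda>0$ and $M,\lambda_1,\lambda_2\ge0$. Let $\langle p\rangle=(1+p^2)^{1/2}$. Let $\chi$ be a smooth non-increasing function, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. For $a\ge0$ we consider
$$S_a=S+\frac a2\sum_{p\notin\mathcal Z}\frac{\chi(\langle p\rangle\|p\|)}{\|p\|^2}\,\tau(\phi U_{-p})\,\tau(\phi U_p).\tag{2.1}$$
The new term only affects modes with $\langle p\rangle\|p\|<1$. We denote by $C(p)$ the propagator of $S_a$ and put $C_0(p)=(p^2+m^2)^{-1}$.

Counterterms are taken in the finite-dimensional space $\mathcal K$ spanned over $\mathbb C$ by
$$\tau(\phi^2),\quad\tau\big((\mathbb E\phi)^2\big),\quad\tau(\partial_\mu\phi\,\partial_\nu\phi),\quad\tau(\partial_\mu\mathbb E\phi\,\partial_\nu\mathbb E\phi),$$
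$$\tau\big(\mathbb E(\phi^{n_1})\cdots\mathbb E(\phi^{n_b})\big),\qquad n_1+\dots+n_b=4 .$$
The regularised model has propagator $\chi(\langle p\rangle/\Lambda_0)C(p)$ and interaction $I+\sum_{\ell\ge1}\hbar^\ell K_\ell(\Lambda_0)$, with $K_\ell(\Lambda_0)\in\mathcal K$.

We call the model *renormalisable* if the $K_\ell$ can be chosen so that every one-particle irreducible (1PI) function converges as $\Lambda_0\to\infty$, at each loop order and at fixed momenta. This is equivalent to the convergence of the Schwinger functions, because each connected family is a finite sum over trees of the other.

**Theorem 2.1.** *Let $\theta$ be a real skew-symmetric $4\times4$ matrix of exponent $w$, and let $d=4-\operatorname{rank}\mathcal Z$.*

1. *For $a=0$, the model is renormalisable if and only if $w\le1$. If $w>1$, then for every choice of counterterms some 1PI function with at most $\big\lfloor\frac{d+2}{2w-2}\big\rfloor+2$ loops is unbounded as $\Lambda_0\to\infty$.*
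2. *For $a>0$, the model is renormalisable whenever $w<\infty$.*

For example, let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, let $\vartheta$ be irrational, and take $\theta=\vartheta J\oplus\vartheta J$ or $\theta=\vartheta J\oplus0$. Then $w+1$ is the irrationality exponent of $\vartheta$. It equals $2$ for almost every $\vartheta$, and it takes each value in $(2,\infty)$ on a dense set. The latter values give counterexamples to the conjecture.

The space $\mathcal K$ contains all the counterterms of [7], and some more. This strengthens the negative statement. In the positive statements we do not claim that the shorter list suffices.

### 2.2 Multiscale analysis

For $1\le\Lambda\le\Lambda_0$, set
$$C^>(k)=\big(\chi(\langle k\rangle/\Lambda_0)-\chi(\langle k\rangle/\Lambda)\big)C(k),\qquad\eta(k)=\Lambda\partial_\Lambda\,\chi(\langle k\rangle/\Lambda).$$
Both are non-negative, and $\eta$ is supported in $\Lambda/2\le\langle k\rangle\le\Lambda$.

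Let $\Gamma^\Lambda=\sum_\ell\hbar^\ell\Gamma^\Lambda_\ell$ be the generating functional of the 1PI graphs with propagator $C^>$. Vacuum terms are discarded throughout. Then $\Gamma_0^\Lambda=I$ and $\Gamma_\ell^{\Lambda_0}=K_\ell$, while $\Gamma^1$ generates the 1PI functions of the regularised model.

Cutting a line of a 1PI graph leaves a chain of 1PI graphs. This gives the flow equation [11]
$$-\Lambda\partial_\Lambda\Gamma=R:=\frac\hbar2\sum_{r\ge1}(-1)^{r-1}\operatorname{Tr}\big[\eta\,C\,\Gamma''\,(C^>\Gamma'')^{r-1}\big],\tag{2.2}$$
where $\Gamma''$ is the Hessian in the modes $\phi_p$.

We call the terms of $R$ *rings*, and the factors $\Gamma''$ their *constituents*. In the coefficient $R_\ell$ of $\hbar^\ell$, the loop orders of the constituents add up to $\ell-1$. Only finitely many rings contribute at given $\ell$ and given number $N$ of external legs. The number $N$ is always even.

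### 2.3 Topology and oscillations

For a word $p=(p_1,\dots,p_N)$ of total momentum zero, put $[p]=\tau(U_{p_1}\cdots U_{p_N})$.

**Definition 2.2 (Kernels).** A *kernel* of type $(N_1,\dots,N_b)$ is an even function $F$ of such words, cut into consecutive blocks of lengths $N_1,\dots,N_b$. It represents the functional
$$\sum_pF(p)\,[p]\,\phi_{p_1}\cdots\phi_{p_N}.$$
The total momentum $P_\beta$ of block $\beta$ is its *flux*. The lattice of words all of whose fluxes are central is denoted by $\mathbb L$.

Blocks play the role of broken faces, and empty blocks are dropped. A functional has many representations by sums of kernels. We shall construct one by induction.

A kernel with $N\le4$ is *local* if it vanishes outside $\mathbb L$ and is a polynomial of degree at most $4-N$ on $\mathbb L$. Sums of local kernels represent exactly the elements of $\mathcal K$.

The next lemma is a form of Filk's rules [12]. Bars separate blocks.

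**Lemma 2.3 (Oscillations).** *Permuting blocks multiplies $[p]$ by a phase which depends only on the fluxes modulo $\mathcal Z$. If $X_i$ are words of total momenta $q_i$, then*
$$[X_1\,k\,X_2\,(-k)\,X_3\,|\,Y]=\omega(k+q_1,q_2)\,\omega(q_2,q_1+q_3)\,[X_1X_3\,|\,X_2\,|\,Y],\tag{2.3}$$
$$[X_1\,k\,X_2\,|\,X_3\,(-k)\,X_4\,|\,Y]=\omega(q_2+q_3,P')\,[X_1X_4X_3X_2\,|\,Y],\tag{2.4}$$
*where $P'=q_3+q_4-k$.*

*Proof.* Exchanging adjacent subwords of momenta $q,q'$ produces the factor $\omega(q,q')$. This proves the first claim.

For (2.3), move $k$ past $X_2$ and cancel it, then exchange $X_2$ and $X_3$. The resulting phase $\omega(k,q_2)\omega(q_2,q_3)$ equals the stated one.

For (2.4), move $X_2$ past the second block, which gives $\omega(q_2,P')$. Then move $X_3$ to the end of that block, which gives $\omega(q_3,P')$. The letters $k$ and $-k$ are now adjacent and cancel. ∎

### 2.4 Momentum space bounds

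Kernels depend on $\Lambda$ and $\Lambda_0$. Constants, written $c$ or implied by $\lesssim$, never depend on $\Lambda$, $\Lambda_0$ or the momenta. We put $\nabla_vF(p)=F(p+v)-F(p)$.

**Definition 2.4.** Let $W>0$ be a function of $(p,\Lambda,\Lambda_0)$ which is invariant under translations of $p$ by $\mathbb L$. We write $F\prec W$ if, for all $A,D$, all $j\ge0$ and all $v_1,\dots,v_j\in\mathbb L$,
$$|\nabla_{v_1}\cdots\nabla_{v_j}F(p)|\lesssim\Lambda^{-j}\,W(p)\prod_\beta(1+\Lambda\|P_\beta\|)^{-D}\qquad\text{for }|p|\le A\Lambda .$$

For instance, the kernels of $I$ are $\prec1$.

We need two operations. *Gluing* contracts a leg of one kernel with a leg of another. *Closing* gives momenta $k$ and $-k$ to two legs of one kernel, multiplies by $\eta(k)$ and sums over $k$.

**Lemma 2.5 (Gluing and closing).** *Let $F\prec W$ and $F'\prec W'$.*

1. *Gluing $F$ and $F'$ merges the two blocks concerned and gives a kernel $\prec WW'$.*
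2. *Close two legs lying in different blocks of $F$. Suppose that $\sum_{|k|\le A\Lambda}W\lesssim\overline W$ for every $A$, uniformly in the other momenta of size $O(\Lambda)$, where $\overline W$ is independent of the momenta. Then the result is $\prec\overline W$.*
3. *Close two legs lying in the same block of $F$. If $W$ is independent of the momenta, the result is $\prec\Lambda^4W$.*

*Proof.* We first move the blocks concerned to the front. The resulting phase is constant along the lattices involved and does not affect the estimates. We use the discrete Leibniz rule freely, since the bounded shifts it introduces only change $A$. We also use
$$1+\Lambda\|P\pm P'\|\le(1+\Lambda\|P\|)(1+\Lambda\|P'\|).\tag{2.5}$$
All the formulas below preserve evenness.

(1) A product of $U$'s of total momentum zero is a scalar. So $[p][p']=[pp']$, and (2.4) applies. The new kernel is $\omega(q_2+q_3,P')FF'$, with $k$ fixed by momentum conservation.

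A shift in the lattice of the new kernel changes the fluxes of the untouched blocks by central vectors. By conservation, the same holds for the fluxes $P,P'$ of the two merged blocks. The shift therefore induces shifts in the lattices of $F$ and $F'$, and each difference falling on them gains $\Lambda^{-1}$.

A $j$-th difference of the phase is $O(\|P'\|^j)$, hence $O\big(\Lambda^{-j}(1+\Lambda\|P'\|)^j\big)$. The decay of $F'$ absorbs the last factor. The decay in the new flux $P+P'$ follows from (2.5).

(2) By (2.4), the new kernel is $\sum_{P'}\omega(q_2+q_3,P')\,\eta(k)\,F$, with $k=q_3+q_4-P'$. We take differences at fixed $P'$. They induce bounded shifts of $k$, and shifts in the lattice of $F$. Each term is then estimated as in (1), and only terms with $|k|\lesssim\Lambda$ occur.

(3) Use (2.3) with the summation variable $k'=k+q_1$. The new kernel is
$$\omega(q_2,q_1+q_3)\sum_{k'}\omega(k',q_2)\,\eta(k'-q_1)\,F .$$
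At fixed $k'$, a shift in the new lattice leaves both phases unchanged and induces a shift in the lattice of $F$. So each difference gains $\Lambda^{-1}$. The sum has $O(\Lambda^4)$ terms.

A shift of $k'$ is also a shift in the lattice of $F$, because the two legs belong to one block. For some coordinate vector $v$ we have $|1-\omega(v,q_2)|\ge2\|q_2\|$. Summing by parts $D$ times in that direction yields the factor $(1+\Lambda\|q_2\|)^{-D}$. The decay in the other new flux follows from (2.5). ∎

## 3 Power counting

### 3.1 Generalised lines

An even function of one momentum $k$ can be read as a kernel of type $(2)$ or of type $(1,1)$. We call it *plain of size $W$* if it is $\prec W$ in the first reading, and *broken of size $W$* if it is $\prec W$ in the second.

Thus a plain function is regular in all directions. A broken function is regular along $\mathcal Z$ only, but decays rapidly in $\Lambda\|k\|$. Sizes multiply under products, and a product is broken as soon as one factor is.

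Broken two-point functions will be enhanced by the square of
$$\rho(k)=\max\big\{1,\ \Lambda^{-1}\min(\Lambda_0,\|k\|^{-1})\big\}\quad(k\notin\mathcal Z),\qquad\rho(k)=1\quad(k\in\mathcal Z).$$

Let $\tilde C=(1-\chi(2\langle k\rangle/\Lambda))\,C$, so that $\eta C=\eta\tilde C$.

**Lemma 3.1 (Propagators).** *Let $\hat C$ be $C^>$ or $\tilde C$.*

1. *$\hat C$ is the sum of a plain and a broken function, both of size $\Lambda^{-2}$. The plain part is obtained by replacing $C$ with $C_0$.*
2. *If $a>0$ or $w\le1$, then for $\varepsilon>0$, $v_i\in\mathcal Z$ and $|k|\le A\Lambda$,*
$$|\nabla_{v_1}\cdots\nabla_{v_j}\hat C(k)|\lesssim\Lambda^{-2-j+\varepsilon}\rho(k)^{-2}.$$

*Proof.* The cut-off factors have $j$-th derivatives $O(\Lambda^{-j})$ and vanish for $\langle k\rangle\le\Lambda/4$. We may therefore work where $\langle k\rangle\asymp\Lambda$. There the derivatives of $C_0$ are $O(\Lambda^{-2-j})$.

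On a coset of $\mathcal Z$ the number $x=\|k\|$ is constant. On that coset, $1/C$ is the restriction of the smooth function
$$k^2+m^2+M^2\quad(x=0),\qquad k^2+m^2+a\,x^{-2}\chi(\langle k\rangle x)\quad(x>0).$$
Its derivatives of order $j\ge1$ are $O(\Lambda^{2-j})$, because $\chi'$ vanishes unless $\langle k\rangle x\asymp1$. The function itself is $\gtrsim\Lambda^2$. Since $C-C_0$ vanishes for $\langle k\rangle x\ge1$, part (1) follows.

If $a>0$ and $x>0$, the function is $\gtrsim\Lambda^2+x^{-2}\gtrsim\Lambda^2\rho^2$, which gives (2). For $x=0$ we have $\rho=1$. If $w\le1$, then $\rho\lesssim\Lambda^\varepsilon$ and (2) is immediate. ∎

Expand each constituent of a ring into kernels with two marked legs. A constituent with two legs carries no external field. It is an *insertion*, plain or broken according to its type. The other constituents are the *vertices*.

A maximal string of propagators and insertions is a *generalised line*. It is a function of a single momentum. We write $\eta C=\eta\tilde C$ and keep the factor $\eta$ outside the lines.

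**Lemma 3.2 (Rings).** *Consider a ring with $N\ge2$ external legs. Suppose that:*

- *its vertices have $N_i$ legs and kernels $\prec\Lambda^{4-N_i}W_i$;*
- *each generalised line is either plain of size $\Lambda^{-2}W_i'$, in which case we put $t_i=0$, or broken of size $\Lambda^{-2}W_i'\rho^{2t_i}$;*
- *with $t=\sum t_i$, we have $\Lambda^{-4}\sum_{|k|\le A\Lambda}\rho(k)^{2t}\lesssim W''$ for every $A$.*

*Here $W_i,W_i',W''$ are independent of the momenta. Then the ring has a kernel $\prec\Lambda^{4-N}W''\prod_iW_iW_i'$.*

*Proof.* Open the ring at $\eta$. Regard each line as a two-leg kernel and glue the chain with Lemma 2.5(1). With $r$ vertices there are $r$ lines, and $\sum N_i=N+2r$. So the chain is
$$\prec\Lambda^{-N}\prod_iW_iW_i'\,\rho(k_i)^{2t_i},$$
where $k_i$ is the momentum of line $i$. If all lines are plain, close the chain with part (2) or (3) of Lemma 2.5.

Suppose that some line is broken. Its two legs lie in different blocks, so gluing never merges a block on its left with a block on its right. The two ends of the chain are then in different blocks, and Lemma 2.5(2) applies. Each $k_i$ is $k$ plus a sum of external momenta. Hölder's inequality therefore bounds $\sum_k\prod_i\rho(k_i)^{2t_i}$ by a constant times $\Lambda^4W''$. ∎

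### 3.2 Subtractions

Let $F$ be a kernel with $N\le4$ legs, and fix a basis of $\mathbb L$. The Newton polynomial of $F|_{\mathbb L}$ of degree $5-N$ is
$$\sum_{|\alpha|\le5-N}\nabla^\alpha F(0)\binom p\alpha .$$
Let $TF$ be its even part, extended by zero outside $\mathbb L$. Since $N$ is even, $TF$ has degree at most $4-N$, so it is a local kernel. For $N\ge6$ we put $T=0$.

Integrating (2.2) gives
$$\Gamma_\ell^\Lambda=B_\ell+\Phi_\ell^\Lambda,\qquad B_\ell=K_\ell+\int_1^{\Lambda_0}TR_\ell^{\Lambda'}\frac{d\Lambda'}{\Lambda'}\in\mathcal K,\tag{3.1}$$
$$\Phi_\ell^\Lambda=\int_\Lambda^{\Lambda_0}(1-T)R_\ell^{\Lambda'}\frac{d\Lambda'}{\Lambda'}-\int_1^\Lambda TR_\ell^{\Lambda'}\frac{d\Lambda'}{\Lambda'}.\tag{3.2}$$

If $w<\infty$, fix any $u>\max(w,1)$ and put $\Lambda_*=\min(\Lambda_0,\Lambda^u)$. If $w=\infty$, put $\Lambda_*=\Lambda_0$.

**Lemma 3.3 (Integration).** *Let $W(\Lambda)$ be non-decreasing, with $\Lambda^{\delta-2}W(\Lambda)$ non-increasing for some $\delta>0$. It may depend on $\Lambda_0$. If a kernel $F$ of $R_\ell$ satisfies $F\prec\Lambda^{4-N}W$, then the corresponding kernel of $\Phi_\ell$ is*
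$$\prec\Lambda^{4-N}(1+\log\Lambda_*)\,W(\Lambda_*),$$
*with an additional factor $\rho(p_1)^2$ for the type $(1,1)$.*

*Proof.* Let $|p|\le A\Lambda$, and write $\nabla^j$ for $j$ differences along $\mathbb L$.

*Central fluxes.* Suppose that $p\in\mathbb L$ and $\Lambda'\ge\Lambda$. We claim that
$$|\nabla^j(1-T)F^{\Lambda'}(p)|\lesssim\Lambda^{4-N-j}(\Lambda/\Lambda')^2\,W(\Lambda').\tag{3.3}$$
For $j\ge6-N$, the term $TF$ does not contribute and (3.3) follows from the hypothesis.

Let $j<6-N$. The remainder of the Newton polynomial has vanishing differences at $0$ up to order $5-N$. Its differences of order $6-N$ are those of $F$, and are $O(\Lambda'^{-2}W(\Lambda'))$. Summing along lattice paths of length $O(\Lambda)$ bounds its $j$-th differences by $O(\Lambda^{6-N-j}\Lambda'^{-2}W(\Lambda'))$. As $F$ is even, $(1-T)F$ is the even part of this remainder. This proves (3.3).

The growth condition on $W$ now bounds the first integral in (3.2) by $O(\Lambda^{4-N-j}W(\Lambda))$.

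The coefficients of degree $i$ of $TF^{\Lambda'}$ are $O(\Lambda'^{4-N-i}W(\Lambda'))$. So for $\Lambda'\le\Lambda$ we have $|\nabla^jTF^{\Lambda'}(p)|\lesssim\Lambda^{4-N-j}W(\Lambda)$. The second integral in (3.2) costs a further logarithm.

*A non-central flux.* Suppose that $P_\beta\notin\mathcal Z$. Then $TF$ vanishes on $p+\mathbb L$. Put $\Lambda_1=\Lambda\rho(P_\beta)$. We have $\Lambda\le\Lambda_1\le\Lambda_0$, and $\Lambda_1\lesssim\Lambda_*$ by the definition of $w$.

If $\Lambda_1<\Lambda'\le\Lambda_0$, then $(1+\Lambda'\|P_\beta\|)^{-1}\le\Lambda_1/\Lambda'$. Five such factors bound the integral over this range by $O(\Lambda_1^{4-N-j}W(\Lambda_1))$.

For $\Lambda\le\Lambda'\le\Lambda_1$ we use $W(\Lambda')\lesssim W(\Lambda_*)$ and
$$\Lambda'^{4-N-j}\le\Lambda^{4-N-j}\quad(N\ge4),\qquad\Lambda'^{2-j}\le\Lambda^{2-j}\rho(P_\beta)^2\quad(N=2).$$
This range costs a logarithm. The remaining decay factors at scale $\Lambda'$ are at most those at scale $\Lambda$. Finally, a two-leg kernel with a non-central flux is of type $(1,1)$. ∎

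### 3.3 The case $a=0$

We now prove the negative part of Theorem 2.1. Assume that $a=0$ and $w=1+\gamma$ with $0<\gamma<\infty$. The case $w=\infty$ is treated at the end of section 3.5.

If $\operatorname{rank}\mathcal Z\ge3$, skew-symmetry forces $\theta$ to be rational, and then $w=0$. Hence $d\ge2$.

By the definition of $w$, there is a sequence of non-central momenta $k_*$ with
$$\kappa:=\langle k_*\rangle\to\infty,\qquad\|k_*\|=\kappa^{-w+o(1)}.$$
We let the cut-off run through the values $\Lambda_0=\kappa^w$. Every bound containing $\kappa^\varepsilon$ is meant to hold for each $\varepsilon>0$.

Let $n$ be the least integer with $2\gamma n>d+2$, and put
$$E_\ell=\big(2\gamma(\ell-1)-d\big)_+,\qquad y=\min(\Lambda,\kappa),\qquad z=\min(\Lambda^w,\kappa).$$
Then $E_\ell\le2$ for $\ell\le n$, whereas $\Theta:=E_{n+1}-2>0$.

**Lemma 3.4 (Power counting).** *Suppose that the 1PI functions with at most $n$ loops stay bounded along this sequence, at each fixed set of momenta.*

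1. *For $\ell\le n$, the functional $\Gamma_\ell$ is represented by kernels $\prec\kappa^\varepsilon\Lambda^{4-N}z^{E_\ell}$, with an additional factor $\rho^2$ for the type $(1,1)$.*
2. *The six-point function with $n+1$ loops, at zero momenta, has modulus at least $\kappa^{\Theta-o(1)}$.*

Since $n+1=\lfloor(d+2)/2\gamma\rfloor+2$, this gives the stated obstruction.

### 3.4 Proof (1/2): the first $n$ loops

We first count the resonant momenta. For $s\ge0$ we claim that
$$\Lambda^{-4}\sum_{|k|\le A\Lambda}\rho(k)^s\lesssim\kappa^\varepsilon\,y^{(\gamma s-d)_+}.\tag{3.4}$$

Take $u>w$ close to $w$, and let $\Lambda^{-u}\lesssim x\le1$. Consider two points with $\|k\|,\|k'\|\le x$ in a cube of side $h=cx^{-1/u}$. If $c$ is small enough, their difference is central. The cube therefore contains $O(h^{4-d})$ points with $\|k\|\le x$. Since $h\lesssim\Lambda$, the ball $|k|\le A\Lambda$ contains $O(\Lambda^4x^{d/u})$ such points.

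Points with $\rho=1$ contribute $O(1)$ to (3.4). For the others, $\rho=(\Lambda x)^{-1}$, where $x=\max(\|k\|,\Lambda_0^{-1})$ satisfies $y^{-u}\lesssim x\le y^{-1}$. Sort them into $O(\log\kappa)$ dyadic classes in $x$. One class contributes $O\big(x^{d/u}(yx)^{-s}\big)$. This is a power of $x$, so it is largest at an endpoint. The endpoint values are $y^{(u-1)s-d}$ and $y^{-d/u}$, and (3.4) follows.

We prove part (1) of the lemma by induction. It is true for $\ell=0$. Let $1\le\ell\le n+1$ and assume it at all lower orders.

Consider a ring of $R_\ell$. Let $\ell_i$ be the orders of its constituents, and let $t$ be its number of broken insertions. Every insertion has order at least one. Lemmas 3.1(1) and 3.2, together with (3.4), show that the ring is
$$\prec\kappa^\varepsilon\Lambda^{4-N}\,z^{\sum_iE_{\ell_i}}\,y^{(2\gamma t-d)_+}.\tag{3.5}$$

At most one constituent has $E_{\ell_i}>0$. Indeed, two of them would give
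$$2d<2\gamma(\ell_1+\ell_2-2)\le2\gamma(n-2)<d+2,$$
which contradicts $d\ge2$. Two cases remain.

- **(A)** All the $E_{\ell_i}$ vanish. Then $t\le\ell-1$, so $(2\gamma t-d)_+\le E_\ell$.
- **(B)** Exactly one constituent, of order $\ell'<\ell$, has $E_{\ell'}>0$. Then $t\le\ell-\ell'$, so
$$2\gamma t-d\le E_\ell-E_{\ell'}-d.\tag{3.6}$$

Suppose now that $\ell\le n$. In case (B), the right-hand side of (3.6) is negative, because $E_\ell\le2\le d$. Moreover $z\le y^{1+\gamma}$ and $E_{\ell'}\le2$, so
$$z^{E_{\ell'}}\le y^{E_{\ell'}+2\gamma}=y^{E_{\ell'+1}}\le y^{E_\ell}.$$
In both cases, therefore, the ring is $\prec\kappa^\varepsilon\Lambda^{4-N}y^{E_\ell}$.

Apply Lemma 3.3 with $W=\kappa^{3\varepsilon}y^{(1-\varepsilon)E_\ell}$ and $u=w+\varepsilon$. This gives the bound of part (1) for $\Phi_\ell$.

It remains to bound $B_\ell$, which is where the arbitrary counterterms enter. At $\Lambda=1$ and fixed momenta, $\Phi_\ell^1=O(\kappa^\varepsilon)$, and $\Gamma_\ell^1$ is bounded by hypothesis. So each coefficient of the polynomial $B_\ell$ in the modes is $O(\kappa^\varepsilon)$. As $\mathcal K$ is finite-dimensional, finitely many of these coefficients form a system of coordinates on it. Thus $B_\ell$ is a combination of fixed local kernels with coefficients $O(\kappa^\varepsilon)$. These terms are $\prec\kappa^\varepsilon\Lambda^{4-N}$, which completes the induction.

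### 3.5 Proof (2/2): the six-point function

No counterterm has six legs. The quantity to be estimated is therefore the coefficient of $\phi_0^6$ in
$$\int_1^{\Lambda_0}R_{n+1}^\Lambda\,\frac{d\Lambda}\Lambda .$$
We split the rings into three classes.

**Case (A) with $t\le n-1$.** By (3.5), the integrand is $O(\kappa^\varepsilon\Lambda^{-2}y^2)$. These rings contribute $O(\kappa^\varepsilon)$.

**Case (B).** We have $\Lambda^{-2}\le z^{-2/w}$ and $1\le y,z\le\kappa$. By (3.5) and (3.6), these rings contribute $O(\kappa^{\Theta'+\varepsilon})$, where
$$\Theta'=(E_{\ell'}-2/w)_++(\Theta+2-d-E_{\ell'})_+ .$$
We check that $\Theta'<\Theta$. If the second term is positive, then $\Theta'<\Theta+2-d\le\Theta$. If it vanishes, we use $E_{\ell'}\le E_n=\Theta+2-2\gamma$ to get
$$E_{\ell'}-2/w\le\Theta-2\gamma+2\gamma/w<\Theta .$$

**Case (A) with $t=n$.** Such a ring consists of $n$ broken one-loop insertions and three vertices taken from $I$. At zero external momenta all its lines carry the same momentum $k$. Central values of $k$ contribute $O(\kappa^\varepsilon)$, since for them the summand is $O(\kappa^\varepsilon\Lambda^{-6})$.

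Let $k\notin\mathcal Z$. On the constant field $\phi_0$, the Hessian of $I$ at momentum $k$ is $(12\lambda+6\lambda_1+4\lambda_2)\phi_0^2$.

The broken one-loop insertion at $k$ comes only from joining two opposite legs of $\tau(\phi^4)$ by the plain part of the propagator. Every other contraction leaves one block or central fluxes, and local kernels vanish at non-central fluxes. By (2.3), this insertion equals $4\lambda\sigma(k)$, where
$$\sigma(k)=\sum_q\big(\chi(\langle q\rangle/\Lambda_0)-\chi(\langle q\rangle/\Lambda)\big)C_0(q)\,\omega(q,k).$$
The non-central values of $k$ therefore contribute
$$\frac{(-1)^n}2\binom{n+3}3(12\lambda+6\lambda_1+4\lambda_2)^3(4\lambda)^n\,H,$$
$$H=\int_1^{\Lambda_0}\frac{d\Lambda}\Lambda\sum_{k\notin\mathcal Z}\eta\,C_0\,(C^>)^{n+2}\sigma^n .\tag{3.7}$$
The prefactor is non-zero, and it remains to bound $H$ from below.

We claim that, for any $\theta$ and any $k\notin\mathcal Z$,
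$$\sigma(k)\ge c\,\min(\Lambda_0,\|k\|^{-1})^2-c'(\Lambda^2+\log\Lambda_0).\tag{3.8}$$

Let $\xi$ be a shortest vector congruent to $\theta k$ modulo $\mathbb Z^4$, and put $g(q)=-\chi'(|q|)/|q|$. At scale $\Lambda'$ we have
$$\eta(q)C_0(q)=\Lambda'^{-2}g(q/\Lambda')+O(\Lambda'^{-4}),$$
and both functions vanish for $|q|>\Lambda'$. The function $g$ is smooth and compactly supported. Poisson summation at each scale, followed by integration in $\Lambda'$, gives
$$\sigma(k)=\int_{\mathbb R^4}\big(\chi(|q|/\Lambda_0)-\chi(|q|/\Lambda)\big)e^{2\pi iq\cdot\xi}\,\frac{d^4q}{q^2}+O(1+\log\Lambda_0).$$
The part containing $\Lambda$ is $O(\Lambda^2)$. For the other part we use
$$\int_{|q|<r}e^{2\pi iq\cdot\xi}\,\frac{d^4q}{q^2}=\frac{1-J_0(2\pi r|\xi|)}{|\xi|^2}\ge c\,\min(r,|\xi|^{-1})^2,$$
where $J_0$ is the Bessel function. Since $\chi$ is non-increasing, $\chi(|q|/\Lambda_0)$ is an average of indicator functions of balls with radii in $[\Lambda_0/2,\Lambda_0]$. This proves (3.8).

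By (3.8), wherever $\sigma<0$ we have $|\sigma|\lesssim\kappa^\varepsilon\Lambda^2$. These terms contribute $O(\kappa^\varepsilon)$ to $H$. All other terms are non-negative, and we keep only those with
$$k=k_*+\zeta,\qquad\zeta\in\mathcal Z,\quad|\zeta|\le\kappa .$$
There are $\gtrsim\kappa^{4-d}$ such momenta, and they satisfy $\langle k\rangle\le2\kappa$. For them, $\eta(k)\ne0$ implies $\Lambda\le4\kappa$, and then (3.8) gives $\sigma(k)\ge\kappa^{2w-o(1)}$.

Since $\eta C_0=-\Lambda\partial_\Lambda C^>$ at these momenta, for large $\kappa$ we have
$$\int_1^{\Lambda_0}\frac{d\Lambda}\Lambda\,\eta\,C_0\,(C^>)^{n+2}=\frac{C_0(k)^{n+3}}{n+3}\gtrsim\kappa^{-2n-6}.$$
Hence
$$H\ge\kappa^{4-d-2n-6+2wn-o(1)}-O(\kappa^\varepsilon)=\kappa^{\Theta-o(1)} .$$
This dominates all the other contributions, and Lemma 3.4 is proved. ∎

**The case $w=\infty$.** Choose $k_*$ so that $\Lambda_0:=\|k_*\|^{-1}\to\infty$ and $\langle k_*\rangle=\Lambda_0^{o(1)}$. Suppose that the one-loop functions are bounded.

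Lemma 3.2 gives $R_1\prec\Lambda^{4-N}$. Lemma 3.3 with $W=1$ and the argument above for $B_1$ give $\Gamma_1\prec\Lambda^{4-N}\log\Lambda_0$, with the factor $\rho^2$ for the type $(1,1)$.

In the two-loop six-point function, the rings without a broken insertion contribute $O(\log\Lambda_0)$. The remaining rings give (3.7) with $n=1$, up to $O(\log\Lambda_0)$. Keeping the single momentum $k_*$ and using (3.8), we find
$$H\ge c\langle k_*\rangle^{-8}\Lambda_0^2-O(\log\Lambda_0)\to\infty .$$
This completes the proof of the negative part of Theorem 2.1.

## 4 Renormalisation

Assume now that $a>0$ and $w<\infty$, or that $a=0$ and $w\le1$. In both cases Lemma 3.1(2) is available.

We choose each $B_\ell(\Lambda_0)\in\mathcal K$ to be a convergent family, for instance zero, and define $K_\ell$ by (3.1). This is a recursive definition, since $R_\ell$ involves only lower orders.

**Lemma 4.1.** *For every $\ell$ and every $\varepsilon>0$, the kernels of $\Gamma_\ell$ are $\prec\Lambda^{4-N+\varepsilon}$, with an additional factor $\rho^2$ for the type $(1,1)$. They converge as $\Lambda_0\to\infty$, at fixed $\Lambda$ and fixed momenta.*

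The statement is clear for $\ell=0$. We assume it below order $\ell$ and prove it at order $\ell$.

### 4.1 The generalised lines

Consider a generalised line with $s$ insertions, of which $t$ are broken. It contains $s+1$ propagators.

If $t=0$, Lemma 3.1(1) writes the line as the sum of a plain and a broken function of size $\Lambda^{-2+\varepsilon}$.

If $t\ge1$, a broken insertion supplies the rapid decay in $\Lambda\|k\|$, and only differences along $\mathcal Z$ are required. We bound every propagator by Lemma 3.1(2). The Leibniz rule shows that the line is broken of size
$$\Lambda^{-2+\varepsilon}\rho^{2t-2(s+1)}\le\Lambda^{-2+\varepsilon}.$$

So the propagators of a line compensate all its insertions. Lemma 3.2 applies with every $t_i=0$ and $W''=1$. The kernels of $R_\ell$ are therefore $\prec\Lambda^{4-N+\varepsilon}$ for every $\varepsilon>0$.

### 4.2 Removal of the cut-off

Apply Lemma 3.3 with $W=\Lambda^\varepsilon$. Since $\theta$ is Diophantine, we have $\Lambda_*\le\Lambda^u$, and hence
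$$(1+\log\Lambda_*)\,W(\Lambda_*)\lesssim\Lambda^{2u\varepsilon}.$$
As $\varepsilon$ is arbitrary, $\Phi_\ell$ obeys the bound of Lemma 4.1. So does $B_\ell$, whose coefficients are bounded.

At fixed $\Lambda'$ and fixed momenta, a kernel of $R_\ell^{\Lambda'}$ is a finite sum of products of quantities which converge as $\Lambda_0\to\infty$. The same holds for $TR_\ell^{\Lambda'}$, which depends on finitely many values of $R_\ell^{\Lambda'}$.

For fixed momenta and large $\Lambda'$, the first integrand in (3.2) is $O(\Lambda'^{-2+\varepsilon})$ uniformly in $\Lambda_0$. This follows from (3.3) if all fluxes are central, and from the decay in a non-central flux otherwise. The second integrand is uniformly bounded on its fixed range. By dominated convergence, $\Phi_\ell^\Lambda$ has a limit. This proves Lemma 4.1, and the case $\Lambda=1$ gives the positive parts of Theorem 2.1. ∎

The counterterms can be taken real. If those of lower order are real, then $\Gamma_\ell^1-K_\ell$ is real on self-adjoint fields. The imaginary part of $K_\ell$ therefore converges in $\mathcal K$, and it can be removed by changing $B_\ell$.

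## 5 Conclusion

We have determined exactly when the model of [5] is renormalisable. The threshold is the exponent $w=1$, whatever the centre of the algebra. Above it, the products of traces still remove the divergences at central momenta. But almost central momenta circulating in a loop make the six-point function diverge, unless a function with fewer loops has already done so. For a trivial centre, our bound on the order of the failure is $\lfloor3/(w-1)\rfloor+2$ loops. The divergent ring needs more and more loops as $w$ approaches $1$, so low-order computations can miss it.

The term added in (2.1) extends the product of traces from the central modes to the almost central ones. It restores renormalisability for every Diophantine matrix, and its coefficient $a$ needs no counterterm.

Our results are perturbative and use a smooth momentum cut-off, and the counterterms may depend on $\theta$. We have not decided the case $a>0$, $w=\infty$. There the logarithms in Lemma 3.3 may grow faster than any power of the momenta. They occur in four-point vertices, where a damped propagator does not obviously compensate them.
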